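\documentclass[a4paper,USenglish,cleveref,autoref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers

\title{The a priori TSP is harder than the TSP}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Approximation algorithms analysis}
\keywords{a priori TSP, hardness of approximation, densest subgraph}

\usepackage{amsmath,amssymb,dsfont}
\usepackage[inline]{enumitem}
\setlist[enumerate,1]{label=(\roman*), leftmargin=2.2em}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Opt}{\textnormal{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}
\maketitle

\begin{abstract}
In the \textsc{a priori TSP} (with independent activation), a tour through a metric space is fixed before it is known which customers are active, and we pay its expected length after skipping the others. The known approximation guarantees are much worse than the factor $\frac32$ for the metric TSP, but the known hardness results were just those for the TSP, with factors below $1.01$.

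We show that the two problems differ. For no $\epsilon>0$ is there a polynomial-time $(2-\epsilon)$-approximation algorithm for the \textsc{a priori TSP}, unless 3SAT with $m$ clauses can be solved in time $2^{\tilde O(m^{3/4})}$. This holds even if all distances are 1 or 2 and all activation probabilities are equal, and for such instances the factor 2 is tight. An assumption stronger than $\mathrm{P}\ne\mathrm{NP}$ seems necessary, because on our instances the factor 2 can be beaten in quasi-polynomial time. Assuming only $\mathrm{P}\ne\mathrm{NP}$, we rule out the factor $1.19$, which exceeds the known guarantee of $\frac87$ for the TSP with distances 1 and 2.
\end{abstract}

\section{Introduction}\label{sec:intro}

Does uncertainty about the customers make it harder to plan a good tour? The standard model for this question is the \textsc{a priori Traveling Salesperson Problem} (\textsc{a priori TSP}) of Jaillet~\cite{Jai85} and Bertsimas~\cite{Ber88}. An instance consists of a metric space $(V,c)$ of $n$ \emph{customers} and an \emph{activation probability} $p(v)\in(0,1]$ for each $v\in V$. A random set $A$ of \emph{active} customers contains each $v$ independently with probability $p(v)$. For a tour $T$ on $V$, let $T[A]$ be the tour that visits $A$ in the cyclic order of $T$; it has length zero if $|A|<2$. We want to minimize
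\[
\cost(T)\ :=\ \Exp\big[c(T[A])\big],
\]
and we denote the minimum by $\Opt$.

Constant approximation ratios were first obtained by Shmoys and Talwar~\cite{ShmT08} and by Garg, Gupta, Leonardi, and Sankowski~\cite{GarGLS08}. The former achieved 4 with randomization and 8 without, and van Zuylen~\cite{Zuy11} lowered the deterministic ratio to $6.5$. Blauth, Neuwohner, Puhlmann, and Vygen~\cite{BNPV} improved these ratios to $3.1$ and $5.9$. In comparison, the metric TSP, which is the case $p\equiv1$, has approximation ratio $\frac32$~\cite{Chr76,Ser78}, and even slightly less~\cite{KKO21}.

Blauth et al.\ also proved that their method has little room left. However, their lower bounds concern a particular type of algorithm. For the problem itself, to our knowledge, the only lower bounds were those inherited from the TSP, such as $\frac{123}{122}$, $\frac{117}{116}$, and $\frac{111}{110}$ \cite{KLS15,CC22,NRT25}. It was thus conceivable that the \textsc{a priori TSP} can be approximated just as well as the TSP.

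\subsection{Motivating questions}\label{sec:questions}

The algorithms of \cite{ShmT08,Zuy11,BNPV} build \emph{master route solutions}. They choose a subset of the customers, compute a TSP tour for it, and serve every other active customer by a round trip from this tour. With an $\alpha$-approximation algorithm for the TSP, the Shmoys--Talwar analysis gives the ratio $\alpha+2$, where the summand 2 pays for the round trips. Even the best master route solution can be more than $2.541$ times as expensive as the optimum~\cite{BNPV}.

The following instances show the cost of round trips in its simplest form.

\begin{definition}
Let $H$ be a graph on $V$ and $p\in(0,1]$. In the instance $I(H,p)$, two distinct customers have distance $1$ if they are adjacent in $H$ and distance $2$ otherwise, and every customer has activation probability $p$. We call such instances \emph{$(1,2)$-instances}.
\end{definition}

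Suppose that $V$ can be partitioned into cliques of $H$ that are much larger than $\frac1p$. Visiting them one after the other costs about 1 per active customer, whereas a round trip costs at least 2. An algorithm that knew the cliques would avoid this loss. We are led to ask:
\begin{enumerate}
\item Can the \textsc{a priori TSP} be reduced to the TSP with an arbitrarily small loss in the approximation ratio, as the path TSP can~\cite{TVZ22}? Does it at least have a $\frac32$-approximation algorithm?
\item Is the factor 2 for round trips an artifact of the known algorithms, or must every efficient algorithm pay it?
\item What can be excluded if we assume only $\mathrm{P}\neq\mathrm{NP}$?
\end{enumerate}
We answer the first two questions under a weak assumption on the complexity of 3SAT, and we give a partial answer to the third.

\subsection{Our results}\label{sec:results}

The \emph{Almost-Exponential Time Hypothesis} (Almost-ETH) of Manurangsi~\cite{Man26} says that there is no constant $\gamma>0$ for which 3SAT with $m$ variables (equivalently, $m$ clauses) can be solved in time $O(2^{m^{1-\gamma}})$. It is a weakening of the Exponential Time Hypothesis, which was refuted in 2026 (see the discussion in~\cite{Man26}). For a constant gap we need considerably less than Almost-ETH. Throughout, $\tilde O$ hides polylogarithmic factors and $\log$ is to base 2. Our main result is proved in \cref{sec:two}:

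\begin{theorem}\label{thm:main}
Let $\epsilon>0$. If there is a polynomial-time $(2-\epsilon)$-approximation algorithm for the \textsc{a priori TSP}, even just for $(1,2)$-instances, then 3SAT with $m$ clauses can be solved in time $2^{\tilde O(m^{3/4})}$.

Moreover, under Almost-ETH there is no constant $\gamma\in(0,1)$ for which the ratio $2-2^{-(\log n)^{1-\gamma}}$ can be achieved in polynomial time.
\end{theorem}

In a $(1,2)$-instance, every tour is a 2-approximation. So we obtain the exact threshold for these instances, as well as a separation from the TSP in general:

\begin{corollary}\label{cor:separation}
Assume that 3SAT cannot be solved in time $2^{\tilde O(m^{3/4})}$. Then the best possible polynomial-time approximation ratio for $(1,2)$-instances is exactly $2$. In particular, no polynomial-time reduction turns every $\alpha$-approximation algorithm for the metric TSP into an $(\alpha+\epsilon)$-approximation algorithm for the \textsc{a priori TSP}, for any constant $\epsilon<\frac12$. \hfill\qed
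\end{corollary}

Under the weaker assumption $\mathrm{P}\ne\mathrm{NP}$ we get a smaller factor (see \cref{sec:np}):

\begin{theorem}\label{thm:np}
There is a constant $p>0$ such that it is NP-hard to approximate the \textsc{a priori TSP} within the factor $1.19$ on the instances $I(H,p)$.
\end{theorem}

The TSP with distances 1 and 2 has an $\frac87$-approximation algorithm~\cite{BK06}, and $\frac87<1.15$. So for these metrics, $\mathrm{P}\ne\mathrm{NP}$ already separates the two problems.

One might hope to combine the factor of \cref{thm:main} with the assumption of \cref{thm:np}. For $(1,2)$-instances like ours this would put NP in quasi-polynomial time, as we show in \cref{sec:quasi}:

\begin{theorem}\label{thm:quasi}
There are a constant $\delta>0$ and a deterministic algorithm with running time $n^{O(\log n)}$ that has approximation ratio $2-\delta$ on all instances $I(H,p)$ with $p\le\frac12$ and $pn\ge1000$.
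\end{theorem}

All instances constructed for \cref{thm:main} satisfy these two conditions. Hence, under Almost-ETH, quasi-polynomial time yields strictly better a priori tours than polynomial time.

Our construction also applies to \emph{metric min-sum clustering}, where a metric space is to be partitioned into a given number of clusters so as to minimize the sum of the distances of all pairs in the same cluster. Cohen-Addad, Karthik, and Lee~\cite{CKL21} showed that the factor $1.415$ is NP-hard (under randomized reductions). In \cref{sec:minsum} we obtain a larger factor under our stronger assumption:

\begin{theorem}\label{thm:minsum}
For no $\epsilon>0$ is there a polynomial-time $(2-\epsilon)$-approximation algorithm for metric min-sum clustering, unless 3SAT can be solved in time $2^{\tilde O(m^{3/4})}$.
\end{theorem}

\subsection{Our techniques}\label{sec:techniques}

Consecutive active customers are typically about $\frac1p$ positions apart on the tour. Therefore, if a tour for $I(H,p)$ costs noticeably less than 2 per active customer, then some stretch of $O(\frac1p)$ customers must induce a dense subgraph of $H$. This connects our problem with \textsc{Densest $k$-Subgraph}. For a graph $H$, let $e_H(X)$ denote the number of edges with both endpoints in $X$, and define
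\[
D_k(H)\ :=\ \frac1{k^2}\cdot\max\big\{e_H(X) : X\subseteq V(H),\ |X|\le k\big\}.
\]
Manurangsi~\cite{Man26} proved that it is hard to distinguish graphs $G$ with a $k$-clique from graphs for which $D_k(G)$ is tiny.

This cannot be used directly. The hidden clique contains a vanishing fraction of the vertices, while a tour must serve all customers, so one clique does not affect $\Opt$. We need cliques that cover almost the whole graph. We have to create them without knowing where the original clique is, and without creating dense subgraphs when there was none. Our key step does this (see \cref{sec:spread}):

\begin{lemma}[spreading lemma]\label{lem:spread}
Given a graph $G$ with $N\ge2$ vertices, we can compute in polynomial time a graph $H$ with $n$ vertices, where $N^4\le n\le16N^4$, such that for all integers $2\le k\le N$ and $r\ge1$:
\begin{enumerate}
\item\label{item:spread_yes} If $G$ has a $k$-clique, then $H$ has pairwise disjoint cliques, each of size $\lceil\frac kr\rceil$, that cover all but at most $\frac nr$ vertices.
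\item\label{item:spread_no} $D_k(H)\le 3\cdot D_k(G)^{1/5}$.
\end{enumerate}
\end{lemma}

We place copies of $G$ on lines in a four-dimensional space over a finite field. Every point plays the role of every vertex of $G$ in one of these copies, which gives \ref{item:spread_yes}. The directions of the lines lie on the moment curve, as in the graphs of Wenger~\cite{Wen91}. Then different lines form so few short cycles that a dense subgraph must take many edges from a single copy, which gives \ref{item:spread_no}.

For \cref{thm:np} we hide something else. The cliques are now known, and the difficulty is to choose disjoint ones. We start from Feige's instances of \textsc{Max Coverage}~\cite{Fei98} and blow them up so that any two sets overlap very little. This follows an idea of~\cite{CKL21}, where the blow-up is random; for us a deterministic product suffices. We then show that every tour essentially assigns each customer to one set, and that it pays for each set in which an assigned customer is active.

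\subsection{Further related work}

Hardness results were known for correlated activations. Van Ee, van Iersel, Janssen, and Sitters~\cite{EIJS18} proved APX-hardness when a list of scenarios is given, even if each has four customers. Gorodezky, Kleinberg, Shmoys, and Spencer~\cite{GKSS10} proved logarithmic lower bounds for the universal TSP and for the a priori TSP with general distributions. These results do not apply to independent activation, for which constant ratios are possible.

Christalla, Puhlmann, and Traub~\cite{CPT25} gave a quasi-polynomial-time polylogarithmic approximation for the asymmetric problem with independent activation. Their reduction to Hop-ATSP also exploits that only pairs about $\frac1p$ positions apart matter.

Feige and Seltser~\cite{FS97} and Barman~\cite{Bar18} showed how to find dense subgraphs in quasi-polynomial time, and we use the same kind of sampling for \cref{thm:quasi}. Further hardness results for graphs that contain a $k$-clique are due to Alon et al.~\cite{AAMMW11}, based on the planted clique problem, and to Braverman et al.~\cite{BKRW17}.

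\section{A lower bound of 2 (Proof of \cref{thm:main})}\label{sec:two}

\subsection{Counting short edges}

Consider an instance $I(H,p)$ and a tour $T$ that visits $v_0,\ldots,v_{n-1}$ in this order, with indices modulo $n$. If $|A|\ge2$, every active customer $u$ has a successor $v$ on $T[A]$. We call $(u,v)$ a \emph{short edge} if $u$ and $v$ are adjacent in $H$. Let $g(T)$ be the expected number of short edges. For $1\le\Delta\le n-1$, the probability that $v_i$ is active and has the successor $v_{i+\Delta}$ is $p^2(1-p)^{\Delta-1}$. Hence
\begin{equation}\label{eq:gain}
g(T)\ =\ \sum_{i=0}^{n-1}\sum_{\Delta=1}^{n-1}p^2(1-p)^{\Delta-1}\cdot\mathds{1}_{\{v_i,v_{i+\Delta}\}\in E(H)} .
\end{equation}
The expected number of edges of $T[A]$ is $\mu:=\Exp[\,|A|\cdot\mathds{1}_{|A|\ge2}]$, and $pn-1\le\mu\le pn$. We have $\cost(T)=2\mu-g(T)$, and therefore
\begin{equation}\label{eq:cost}
2pn-2-g(T)\ \le\ \cost(T)\ \le\ 2pn-g(T).
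\end{equation}
The same probabilities allow us to compute $\cost(T)$ exactly in polynomial time.

\begin{proposition}\label{prop:cliques}
If $Q_1,\ldots,Q_t$ are disjoint cliques in $H$, then there is a tour $T$ with $g(T)\ge\sum_{j=1}^t(p|Q_j|-1)$.
\end{proposition}
\begin{proof}
Visit the members of each $Q_j$ consecutively. Then every active member of $Q_j$ except the last one is the start of a short edge.
\end{proof}

\begin{lemma}\label{lem:windows}
For every tour $T$ and every integer $2\le k\le n$,
\[
g(T)\ \le\ pn\cdot\Big(2pk\cdot D_k(H)+e^{-p\lfloor k/2\rfloor}\Big).
\]
\end{lemma}
\begin{proof}
Let $z$ be the number of pairs $(i,\Delta)$ with $1\le\Delta\le\lfloor\frac k2\rfloor$ and $\{v_i,v_{i+\Delta}\}\in E(H)$. Consider the $n$ windows $v_j,\ldots,v_{j+k-1}$. For each such pair, the stretch $v_i,\ldots,v_{i+\Delta}$ lies in $k-\Delta\ge\frac k2$ windows. Within one window, different pairs correspond to different edges of $H$, and a window induces at most $k^2D_k(H)$ edges. So $z\cdot\frac k2\le nk^2D_k(H)$, and these pairs contribute at most $p^2z\le 2p^2nk\,D_k(H)$ to \eqref{eq:gain}. The terms with $\Delta>\lfloor\frac k2\rfloor$ contribute at most $pn(1-p)^{\lfloor k/2\rfloor}\le pn\,e^{-p\lfloor k/2\rfloor}$.
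\end{proof}

\subsection{The reduction}

\begin{lemma}\label{lem:reduction}
Let $G$ be a graph with $N$ vertices, and let $r\ge11$ and $k$ be integers with $2r^2\le k\le N$. Let $H$ be the graph from \cref{lem:spread} and $p:=\frac{r^2}k$. Then the instance $I(H,p)$ has the following properties.
\begin{enumerate}
\item If $G$ has a $k$-clique, then $\Opt\le(1+\frac2r)\cdot pn$.
\item If $D_k(G)\le r^{-20}$, then $\Opt\ge(2-\frac1r)\cdot pn$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $p\le\frac12$ and, because $n\ge k^4$, that $pn\ge r^2k^3$.

(i) Let $s=\lceil\frac kr\rceil$; then $ps\ge r$. By \cref{lem:spread}~\ref{item:spread_yes}, there are $t$ disjoint cliques of size $s$ with $ts\ge(1-\frac1r)n$. \Cref{prop:cliques} yields a tour with
\[
g(T)\ \ge\ t(ps-1)\ \ge\ \left(1-\tfrac1r\right)pts\ \ge\ \left(1-\tfrac2r\right)pn ,
\]
and the claim follows from \eqref{eq:cost}.

(ii) By \cref{lem:spread}~\ref{item:spread_no}, $D_k(H)\le3r^{-4}$. Moreover, $p\lfloor\frac k2\rfloor\ge\frac{r^2}3$. By \cref{lem:windows} and $e^{-x}\le\frac1x$, every tour has
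\[
g(T)\ \le\ pn\cdot\left(\tfrac6{r^2}+e^{-r^2/3}\right)\ \le\ \tfrac9{r^2}\cdot pn .
\]
Using \eqref{eq:cost} and $2\le\frac2{r^2}pn$, we get $\cost(T)\ge(2-\frac{11}{r^2})pn\ge(2-\frac1r)pn$.
\end{proof}

\begin{corollary}\label{cor:distinguish}
Let $r\ge11$ and $2\le k\le N$. With one call to a $(2-\frac5r)$-approximation algorithm for $(1,2)$-instances and polynomial additional time, we can distinguish graphs $G$ with a $k$-clique from graphs with $D_k(G)\le r^{-20}$.
\end{corollary}
\begin{proof}
If $k<2r^2$, then every graph with an edge has $D_k(G)\ge k^{-2}>r^{-20}$, so it suffices to check whether $G$ has an edge. Otherwise, run the algorithm on the instance of \cref{lem:reduction} and compute the cost of its tour. Since $(2-\frac5r)(1+\frac2r)<2-\frac1r$, this cost is less than $(2-\frac1r)pn$ in the first case, but not in the second.
\end{proof}

\subsection{From 3SAT to the a priori TSP}

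We use the following result as a black box.

\begin{theorem}[Manurangsi~\cite{Man26}]\label{thm:dks}\leavevmode
\begin{enumerate}
\item\label{item:dks_const} For every constant $\eta>0$ there is a deterministic algorithm that, given a 3SAT formula with $m$ clauses, computes in time $2^{\tilde O(m^{3/4})}$ a graph $G$ and an integer $2\le k\le|V(G)|$ such that $G$ has a $k$-clique if the formula is satisfiable, and $D_k(G)\le\eta$ otherwise.
\item\label{item:dks_sub} Under Almost-ETH, for every constant $\gamma\in(0,1)$, no polynomial-time algorithm, given an $N$-vertex graph $G$ and $k$, distinguishes the case that $G$ has a $k$-clique from the case $D_k(G)\le2^{-(\log N)^{1-\gamma}}$.
\end{enumerate}
\end{theorem}

Part \ref{item:dks_sub} is Theorem~1 of~\cite{Man26}, where the number of edges is divided by $\binom k2$ instead of $k^2$; this only makes the statement there stronger. Part \ref{item:dks_const} is the reduction in Section~3 of that paper, with the following parameters. Dinur's PCP theorem~\cite{Din07} yields a formula with a constant gap, $\nu=\tilde O(m)$ variables, and a bounded number of occurrences per variable. For a constant $\delta>0$ and every integer $\ell\in[\nu^{3/4}/\delta,\nu/2]$, Manurangsi constructs a graph with $\binom\nu\ell2^\ell$ vertices. With $k=\binom\nu\ell$, it has a $k$-clique if the formula is satisfiable, and otherwise every $k$ vertices induce at most $2^{-\delta\ell^4/\nu^3}\binom k2$ edges. Now take $\ell=\lceil C\nu^{3/4}\rceil$ for a sufficiently large constant $C$.

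\begin{proof}[Proof of \cref{thm:main}]
For the first statement, fix an integer $r\ge\max\{11,\frac5\epsilon\}$. Apply \cref{thm:dks}~\ref{item:dks_const} with $\eta=r^{-20}$, and then \cref{cor:distinguish}. This decides satisfiability, and the running time is a polynomial in $2^{\tilde O(m^{3/4})}$.

For the second statement, given an $N$-vertex graph, set $r:=\big\lfloor2^{(\log N)^{1-\gamma/2}/20}\big\rfloor$. Then $r^{-20}\ge2^{-(\log N)^{1-\gamma/2}}$. Since $n\le16N^4$, for large $N$ we have $r\ge11$ and $\frac5r\le2^{-(\log n)^{1-\gamma}}$. So an algorithm with the stated ratio would, by \cref{cor:distinguish}, contradict \cref{thm:dks}~\ref{item:dks_sub} for the constant $\frac\gamma2$.
\end{proof}

\begin{remark}
The first statement extends to randomized algorithms, with a randomized algorithm for 3SAT as the conclusion. If the expected ratio is at most $2-\epsilon$, then by Markov's inequality one run has ratio at most $2-\frac\epsilon2$ with probability at least $\frac\epsilon4$. We can repeat and keep the cheapest tour.
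\end{remark}

\section{Spreading a clique (Proof of \cref{lem:spread})}\label{sec:spread}

Choose a prime $q$ with $N\le q\le2N$. We add isolated vertices to $G$, which does not change $D_k(G)$, and identify $V(G)$ with the field $\F_q$. The vertex set of $H$ is $\F_q^4$, so $n=q^4$. For $j\in\F_q$ let
\[
w_j\ :=\ (1,j,j^2,j^3).
\]
Any at most four of these vectors are linearly independent (Vandermonde). By a \emph{line} we mean a set $\ell=\{x+\lambda w_j:\lambda\in\F_q\}$ with $x\in\F_q^4$ and $j\in\F_q$, and we call $j$ its \emph{direction}. The lines of one direction partition $\F_q^4$, and two distinct points lie on at most one common line.

On a line $\ell$ of direction $j$, give the point $x=(x_1,x_2,x_3,x_4)$ the \emph{label} $x_1+j$. This is a bijection from $\ell$ to $V(G)$. Two points are adjacent in $H$ if they lie on a common line and their labels on this line are adjacent in $G$. Thus every line induces a copy of $G$, and every edge of $H$ belongs to exactly one line.

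\begin{proof}[Proof of \cref{lem:spread}~\ref{item:spread_yes}]
Let $C\subseteq\F_q$ be a $k$-clique of $G$ and $s=\lceil\frac kr\rceil$. We first cover most of $\F_q$ by pieces of translates of $C$. Start with $R=\F_q$. As long as $|R|\ge\frac qr$, the average of $|R\cap(C-j)|$ over $j\in\F_q$ is $\frac{k|R|}q\ge\frac kr$. So we can choose $j$ and a set $J\subseteq R\cap(C-j)$ with $|J|=s$, and remove $J$ from $R$.

Consider one of the chosen pairs $(J,j)$ and the slab $\{x\in\F_q^4:x_1\in J\}$. Every line of direction $j$ meets this slab in exactly $s$ points. Their labels lie in $C$, so they form a clique. Hence the slab is partitioned into cliques of size $s$. The slabs are disjoint, and in the end only $|R|\cdot q^3<\frac nr$ points lie in none of them.
\end{proof}

\begin{proof}[Proof of \cref{lem:spread}~\ref{item:spread_no}]
Let $\eta:=D_k(G)$. If $\eta=0$, then $H$ has no edges. If $\eta>2^{-10}$, then $3\eta^{1/5}>\frac12\ge D_k(H)$. So assume $0<\eta\le2^{-10}$. Then $G$ has an edge, so $\eta\ge k^{-2}$, and
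\[
t\ :=\ \eta^{2/5}k\ \ge\ \eta^{-1/10}\ \ge\ 2 .
\]
Let $X$ be a set of at most $k$ points. Call a line \emph{rich} if it contains at least $t$ points of $X$, and \emph{poor} otherwise.

A rich line contains at least $\frac{t(t-1)}2\ge\frac{t^2}4$ pairs of points of $X$, and no pair lies on two lines. So there are at most $\frac{2k^2}{t^2}=2\eta^{-4/5}$ rich lines. Each induces a copy of $G$ and thus contains at most $\eta k^2$ edges of $H[X]$. In total, the rich lines contain at most $2\eta^{1/5}k^2$ edges of $H[X]$.

Let $F$ be the subgraph of $H[X]$ formed by the edges on poor lines.

\begin{claim}\label{claim:common}
Any two distinct points $x,y\in X$ have at most $t$ common neighbors in $F$.
\end{claim}
\begin{claimproof}
For a common neighbor $z$, write $z-x=\lambda w_i$ and $y-z=\lambda'w_j$ with $\lambda,\lambda'\ne0$. Then $y-x=\lambda w_i+\lambda'w_j$. Since any at most four of the vectors $w_j$ are linearly independent, $y-x$ has at most one representation as a combination of at most two of them with nonzero coefficients.

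If $x$ and $y$ lie on a common line, this forces $i=j$. Then $z$ lies on that line, and the line is poor. So there are fewer than $t$ choices for $z$. Otherwise $i\ne j$, the set $\{\lambda w_i,\lambda'w_j\}$ is determined by $y-x$, and there are at most $2\le t$ choices for $z$.
\end{claimproof}

We finish with the counting argument of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{KST54}. By \cref{claim:common}, $\sum_{z\in X}\deg_F(z)(\deg_F(z)-1)\le tk^2$. Together with $\sum_{z\in X}\deg_F(z)\le k^2$ and the Cauchy--Schwarz inequality, this gives
\[
\frac{4|E(F)|^2}k\ \le\ \sum_{z\in X}\deg_F(z)^2\ \le\ (t+1)k^2\ \le\ 2\eta^{2/5}k^3 .
\]
Hence $|E(F)|\le\eta^{1/5}k^2$, and $e_H(X)\le3\eta^{1/5}k^2$.
\end{proof}

\section{An NP-hardness bound (Proof of \cref{thm:np})}\label{sec:np}

We need the hardness of \textsc{Max Coverage} in the following form. It goes back to Feige~\cite{Fei98}; see also \cite{FLT04,CKL21}. Since we need several properties at once, we give a proof in \cref{sec:coverage}. Families of sets are indexed, so a set may occur more than once.

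\begin{lemma}\label{lem:coverage}
For every $\epsilon\in(0,1)$ there are integers $d\ge2$ and $h\ge1$ for which the following is NP-hard. Given a family $\mathcal S$ of $h$-element subsets of a set $U$ with $|U|=\kappa h$ such that every element is in at most $d$ sets, distinguish between:
\begin{description}
\item[\textnormal{(Yes)}] $U$ can be partitioned into $\kappa$ sets of $\mathcal S$.
\item[\textnormal{(No)}] Every subfamily $\mathcal C\subseteq\mathcal S$ leaves at least an $(e^{-|\mathcal C|/\kappa}-\epsilon)$-fraction of $U$ uncovered.
\end{description}
\end{lemma}

\subsection{The instance}

Apply \cref{lem:coverage} with $\epsilon=\frac1{1000}$, and define the constants
\[
\theta:=\frac1{25000\,d},\qquad\rho:=\frac{1000\,d}\theta,\qquad B:=10\rho^2,\qquad k:=hB^{d-1},\qquad p:=\frac5k .
\]
The customers are $V:=U\times\{1,\ldots,B\}^d$. For each $u\in U$, give the sets $S\ni u$ distinct numbers $i(u,S)\in\{1,\ldots,d\}$. For $S\in\mathcal S$ and $b\in\{1,\ldots,B\}$ let
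\[
Q_{S,b}\ :=\ \big\{(u,z)\in V: u\in S,\ z_{i(u,S)}=b\big\}.
\]
We call these sets \emph{groups}. Two customers are adjacent in $H$ if some group contains both. Our instance is $I(H,p)$. With $K:=\kappa B$ we have $n=Kk$ and $pn=5K$.

\begin{lemma}\label{lem:groups}
Every group has $k$ members, every customer is in at most $d$ groups, and two different groups share at most $\frac kB$ customers. In the Yes case, $V$ can be partitioned into $K$ groups. In the No case, for every $\tau\ge0$, any $\tau K$ groups cover at most $(1-e^{-\tau}+\epsilon)n$ customers.
\end{lemma}
\begin{proof}
Groups with the same $S$ are disjoint. Groups with different $S$ and $S'$ share $B^{d-2}$ customers for each $u\in S\cap S'$, so at most $\frac kB$ in total. In the Yes case, take all groups $Q_{S,b}$ with $S$ in the partition of $U$.

In the No case, choose $\tau K$ groups, and let $y_S$ be the fraction of values $b$ for which $Q_{S,b}$ is chosen. Then $\sum_Sy_S=\tau\kappa$. Among the customers $(u,z)$ with a given $u$, a fraction of $\prod_{S\ni u}(1-y_S)$ is uncovered. This is the probability that $u$ is not covered by a random family $\mathcal C$ that contains each $S$ independently with probability $y_S$. So by Jensen's inequality, the uncovered fraction of $V$ is at least $\Exp[e^{-|\mathcal C|/\kappa}]-\epsilon\ge e^{-\tau}-\epsilon$.
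\end{proof}

In the Yes case, \cref{prop:cliques} yields a tour with $g(T)\ge4K$. So \eqref{eq:cost} gives
\begin{equation}\label{eq:np_yes}
\Opt\ \le\ 6K .
\end{equation}

\subsection{Every tour assigns customers to groups}

Let $\psi(x):=x-1+e^{-x}$.

\begin{lemma}\label{lem:assign}
For every tour $T$ there are pairwise disjoint sets $X_Q\subseteq Q$, one for each group $Q$, such that
\[
g(T)\ \le\ \sum_Q\psi\big(p|X_Q|\big)+\frac{3K}{1000}+2 .
\]
\end{lemma}
\begin{proof}
Cut the sequence $v_0,\ldots,v_{n-1}$ into \emph{blocks} of $1000k$ consecutive customers; the last block may be shorter. The number of blocks is $\beta\le\frac K{1000}+1$. A group is \emph{rich} for a block if it contains at least $\theta k$ customers of that block, and \emph{poor} otherwise. As every customer is in at most $d$ groups, at most $\frac{1000kd}{\theta k}=\rho$ groups are rich for any one block.

Call a customer \emph{ambiguous} if it lies in at least two groups that are rich for its block. By \cref{lem:groups}, a block has at most $\rho^2\frac kB=\frac k{10}$ ambiguous customers. Let $X_Q$ consist of the customers for which $Q$ is the only group that contains them and is rich for their block. These sets are disjoint. Every short edge $(u,v)$ is of at least one of the following four types.
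\begin{enumerate}
\item \emph{$v$ is not a later customer of the block of $u$.} Then $u$ is the last active customer in its block. There are at most $\beta$ such edges.
\item \emph{$u$ and $v$ lie in the same block and in a common group that is poor for it.} For each $u$ there are at most $d\theta k$ such $v$. The expected number of these pairs with both customers active is at most $p^2n\cdot d\theta k=25d\theta K=\frac K{1000}$.
\item \emph{$u$ or $v$ is ambiguous.} An active customer is incident to at most two edges of $T[A]$. So the expected number of such edges is at most $2p\cdot\beta\cdot\frac k{10}=\beta$.
\item \emph{$v$ is a later customer of the block of $u$, and $u,v\in X_Q$ for some $Q$.} The last active member of $X_Q$ in the sequence $v_0,\ldots,v_{n-1}$ starts no such edge. So there are at most $\max\{|A\cap X_Q|-1,\,0\}$ of them for each $Q$. The expectation of this number is $p|X_Q|-1+(1-p)^{|X_Q|}\le\psi(p|X_Q|)$.
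\end{enumerate}
Summing up proves the lemma.
\end{proof}

\begin{lemma}\label{lem:convex}
In the No case, any pairwise disjoint sets $X_Q\subseteq Q$ satisfy $\sum_Q\psi(p|X_Q|)\le2.819\,K$.
\end{lemma}
\begin{proof}
Let $x_Q:=p|X_Q|\in[0,5]$, and write $a^+=\max\{a,0\}$. Fix $y\in(0,5]$, and let $\tau K$ be the number of groups with $x_Q>y$. By \cref{lem:groups} and $pn=5K$,
\[
\frac1K\sum_Q(x_Q-y)^+\ \le\ 5(1-e^{-\tau}+\epsilon)-\tau y\ \le\ 5\epsilon+\int_0^\infty(5e^{-z}-y)^+\,dz .
\]
For $x\in[0,5]$ we have $\psi(x)=\int_0^5e^{-y}(x-y)^+\,dy$. Multiplying by $e^{-y}$ and integrating over $y$ therefore gives
\[
\frac1K\sum_Q\psi(x_Q)\ \le\ 5\epsilon+\int_0^\infty\psi(5e^{-z})\,dz\ =\ 5\epsilon+5-\int_0^5\frac{1-e^{-x}}x\,dx .
\]
The last integral equals $\ln5+\gamma_0+\int_5^\infty\frac{e^{-x}}x\,dx>2.186$, where $\gamma_0>0.577$ is Euler's constant.
\end{proof}

\begin{proof}[Proof of \cref{thm:np}]
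The instance has polynomial size, and $p$ is a constant. In the No case, \cref{lem:assign,lem:convex} give $g(T)\le2.822K+2$ for every tour. By \eqref{eq:cost} and $K\ge B\ge1000$, we get $\Opt\ge7.178K-4>7.17K$. In the Yes case, $\Opt\le6K$ by \eqref{eq:np_yes}. Finally, $1.19\cdot6<7.17$.
\end{proof}

\section{Beating the factor 2 in quasi-polynomial time (Proof of \cref{thm:quasi})}\label{sec:quasi}

We make no attempt to optimize the constant $\delta$. First we find dense sets by exhaustive sampling, in the spirit of~\cite{FS97,Bar18}.

\begin{lemma}\label{lem:finddense}
Let $\gamma>0$ be a constant. Given an $n$-vertex graph $H$ and $k\le n$, we can in time $n^{O(\log n)}$ either find a set $Z$ with $|Z|\le2k$ and $e_H(Z)\ge\frac\gamma2k^2$, or correctly conclude that $D_k(H)<\gamma$.
\end{lemma}
\begin{proof}
Let $t:=\lceil2\gamma^{-2}\ln(4n)\rceil$. For every multiset $S$ of $t$ vertices do the following. Let $f_S(v)$ be the fraction of $S$ adjacent to $v$. Let $Y$ consist of $k$ vertices with the largest values of $f_S$, and let $Y'$ consist of $k$ vertices with the most neighbors in $Y$. Test $Z=Y\cup Y'$.

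We show that some test succeeds if $D_k(H)\ge\gamma$. Take $X$ with $|X|=k$ and $e_H(X)\ge\gamma k^2$, and let $f(v)$ be the fraction of $X$ adjacent to $v$. Then $\sum_{v\in X}f(v)\ge2\gamma k$. If $S$ consists of $t$ independent uniform samples from $X$, then by Hoeffding's inequality and a union bound, $|f_S(v)-f(v)|\le\frac\gamma2$ holds for all $v$ with probability at least $\frac12$. For such an $S$,
\[
\sum_{v\in Y}f(v)\ \ge\ \sum_{v\in Y}f_S(v)-\frac{\gamma k}2\ \ge\ \sum_{v\in X}f_S(v)-\frac{\gamma k}2\ \ge\ \sum_{v\in X}f(v)-\gamma k\ \ge\ \gamma k .
\]
So $Y\times X$ contains at least $\gamma k^2$ adjacent pairs, and then so does $Y\times Y'$. Each edge accounts for at most two of them.
\end{proof}

\begin{proof}[Proof of \cref{thm:quasi}]
Let $\gamma:=\frac1{100}$ and $k:=\lceil\frac8p\rceil$. Then $8\le pk\le9$ and $k\le\frac n{100}$. Start with $V'=V$. While $|V'|\ge0.9n$, apply \cref{lem:finddense} to $H[V']$; if it returns a set $Z$, remove $Z$ from $V'$, and otherwise stop. Output a tour $T$ that visits the members of each removed set consecutively.

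\smallskip\noindent\emph{Case 1:} We stop with $|V'|\ge0.9n$ and $D_k(H[V'])<\gamma$.

By the triangle inequality, $\Opt$ is at least the optimum for $I(H[V'],p)$. By \cref{lem:windows}, every tour for that instance has at most $(0.18+e^{-3.5})\,p|V'|\le0.22\,p|V'|$ short edges in expectation. So \eqref{eq:cost} gives $\Opt\ge1.78\cdot0.9\,pn-2\ge1.6\,pn$, and every tour is a $\frac54$-approximation.

\smallskip\noindent\emph{Case 2:} We remove more than $\frac n{10}$ customers, and thus at least $\frac n{20k}$ sets.

Every edge of $H$ inside a removed set becomes a short edge with probability at least $p^2(1-p)^{2k}\ge4^{-18}p^2$, because $1-p\ge4^{-p}$ for $p\le\frac12$. Hence
\[
g(T)\ \ge\ \frac n{20k}\cdot\frac{\gamma k^2}2\cdot4^{-18}p^2\ \ge\ \delta\cdot pn\qquad\text{for }\delta:=\frac{4^{-18}}{500}.
\]
Since $\mu\le pn$ and $\mu\le\Opt$, we obtain $\cost(T)=2\mu-g(T)\le(2-\delta)\cdot\Opt$.
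\end{proof}

\section{Hard instances of Max Coverage (Proof of \cref{lem:coverage})}\label{sec:coverage}

We use Feige's construction~\cite{Fei98}, starting from \textsc{Label Cover}. An instance consists of a simple bipartite graph with sides $X$ and $Y$, alphabets $\Sigma_X$ and $\Sigma_Y$, and a map $\pi_{xy}\colon\Sigma_X\to\Sigma_Y$ for each edge $xy$. A labeling $\lambda$ of the vertices satisfies the edge $xy$ if $\pi_{xy}(\lambda(x))=\lambda(y)$. The PCP theorem~\cite{AS98,ALMSS98} and parallel repetition~\cite{Raz98}, applied to the regular 3SAT instances of~\cite{Fei98}, give the following. For every $\delta>0$ it is NP-hard to distinguish instances in which all edges can be satisfied from those in which at most a $\delta$-fraction can. Here all vertices in $X$ have the same degree, as do all vertices in $Y$, and these degrees and the alphabets depend only on $\delta$.

Let $\tau_0:=\ln\frac1\epsilon$. Choose an integer $t\ge2$ with $(1-\frac1t)^{t\tau}\ge e^{-\tau}-\frac\epsilon3$ for all $\tau\in[0,\tau_0]$, and set $M:=\frac{3t\tau_0}\epsilon$ and $\delta:=\frac\epsilon{3t^2M^2}$.

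The elements of $U$ are the tuples $(y,x_1,\ldots,x_t,f)$, where $y\in Y$, the $x_i$ are neighbors of $y$ (not necessarily distinct), and $f\colon\Sigma_Y\to\{1,\ldots,t\}$. For $x\in X$ and $\sigma\in\Sigma_X$, the set $S_{x,\sigma}$ contains such a tuple if there is an index $i$ with $x_i=x$ and $f(\pi_{xy}(\sigma))=i$. There is at most one such index.

In a uniformly random element, each $x_i$ is uniformly distributed in $X$. So every set contains exactly a $\frac1{|X|}$-fraction of $U$. Let $\kappa:=|X|$ and $h:=|U|/\kappa$; this number depends only on $t$, the degrees, and the alphabets. Every element lies in at most $d:=t|\Sigma_X|$ sets.

If $\lambda$ satisfies all edges, then a tuple lies in $S_{x,\lambda(x)}$ if and only if $x=x_{f(\lambda(y))}$. Hence the $\kappa$ sets $S_{x,\lambda(x)}$ partition $U$.

Now suppose that no labeling satisfies more than a $\delta$-fraction of the edges. Let $\mathcal C$ be a family of $\tau\kappa$ sets. We may assume $\tau\le\tau_0$, since otherwise $e^{-\tau}-\epsilon<0$. The lists $L_x:=\{\sigma:S_{x,\sigma}\in\mathcal C\}$ have average size $\tau$. Choose $(y,x_1,\ldots,x_t)$ uniformly at random, and let $P_i:=\pi_{x_iy}(L_{x_i})$. If the sets $P_i$ are pairwise disjoint, then the fraction of functions $f$ for which the tuple is uncovered is
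\[
\left(1-\tfrac1t\right)^{\sum_i|P_i|}\ \ge\ \left(1-\tfrac1t\right)^{\sum_i|L_{x_i}|}.
\]
By Jensen's inequality, the expectation of the right-hand side is at least $(1-\frac1t)^{t\tau}\ge e^{-\tau}-\frac\epsilon3$. It remains to show that the $P_i$ fail to be disjoint with probability at most $\frac{2\epsilon}3$.

By Markov's inequality, some $L_{x_i}$ has more than $M$ elements with probability at most $\frac{t\tau}M\le\frac\epsilon3$. Let $\xi$ be the probability that $|L_{x_1}|,|L_{x_2}|\le M$ and $P_1\cap P_2\ne\emptyset$. Consider the following random labeling, in which all choices are independent and labels are arbitrary where a list is empty. Each $x\in X$ takes a random label from $L_x$. Each $y\in Y$ picks a random neighbor $x'$ and a random $\sigma\in L_{x'}$, and takes the label $\pi_{x'y}(\sigma)$. In expectation, at least a $\frac\xi{M^2}$-fraction of the edges is satisfied, so $\xi\le M^2\delta$. A union bound over the pairs of indices adds at most $t^2M^2\delta=\frac\epsilon3$. \hfill\qed

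\section{Min-sum clustering (Proof of \cref{thm:minsum})}\label{sec:minsum}

Let $r\ge11$ be a constant, and take $G$ and $k$ from \cref{thm:dks}~\ref{item:dks_const} with $\eta=r^{-20}$. As in \cref{cor:distinguish}, we may assume $k\ge2r^2$. Let $H$ be the graph from \cref{lem:spread}, with distance 1 on edges and 2 elsewhere. Set $s:=\lceil\frac kr\rceil$ and ask for $\kappa:=\lceil\frac ns\rceil$ clusters.

If $G$ has a $k$-clique, use the cliques from \cref{lem:spread}~\ref{item:spread_yes} as clusters, and split the remaining at most $\frac nr$ points into clusters of size at most $s$. Summing over unordered pairs, the cost is at most $\frac{ns}2+\frac{ns}r$.

Otherwise $D_k(H)\le\gamma:=3r^{-4}$. A set $X$ with $|X|\le k$ induces at most $\gamma k^2$ edges. By averaging over its $k$-element subsets, a larger set induces at most $2\gamma|X|^2$ edges. So every cluster $X$ costs
\[
|X|(|X|-1)-e_H(X)\ \ge\ (1-2\gamma)|X|^2-|X|-\gamma k^2 .
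\]
We have $\kappa\le(1+\frac1r)\frac ns$ and $r\le s$ and $k\le rs$. By the Cauchy--Schwarz inequality, the total cost is at least
\[
(1-2\gamma)\frac{n^2}\kappa-n-\kappa\gamma k^2\ \ge\ ns\left(1-2\gamma-\frac2r-2\gamma r^2\right)\ \ge\ ns\left(1-\frac3r\right).
\]
The ratio of the two bounds tends to 2 as $r\to\infty$. \hfill\qed

\section{Discussion}

We have determined the approximation threshold only for $(1,2)$-instances. For general metrics, it now lies between 2 and the $3.1$ of~\cite{BNPV}, under the assumption of \cref{thm:main}. We conjecture that it is 2, but we could not prove this. Our intuition is that the neighbors of a customer in an optimum tour can be hidden only among many other candidates that are equally close. In that situation a sparse sample already contains a nearby point, and a round trip loses only the factor 2. An algorithm that attains this bound would have to go beyond master route solutions, or at least account for their shortcuts, because of the lower bound of $2.541$ in~\cite{BNPV}.

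It is also open whether the separation from the TSP in general metrics follows from $\mathrm{P}\ne\mathrm{NP}$ alone, that is, whether some factor above $\frac32$ is NP-hard. \Cref{thm:quasi} does not exclude this. Conversely, one may ask whether the ratio $\frac32$ can be achieved in quasi-polynomial time.

Finally, the proof of \cref{thm:main} uses 3SAT only through \cref{thm:dks}. Any other assumption under which $k$-cliques cannot be distinguished from $D_k(G)\le\eta$, for every constant $\eta>0$, rules out the ratio $2-\epsilon$ as well.

\end{document}
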